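\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\numberwithin{equation}{section}

\begin{document}

\title[Birational vanishing via finite covers]{Birational vanishing for log canonical threefolds via finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arvidsson's Kawamata--Viehweg vanishing theorem for dlt modifications of log canonical threefolds without zero-dimensional lc-centers, in positive and mixed characteristics. The fibers of such a modification have dimension at most one, and this reduces the theorem to a splitting property of two-dimensional local rings. The Cohen--Macaulay property of dlt threefolds is not used, so the theorem extends to all residue fields of positive characteristic.
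\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, Kawamata--Viehweg vanishing carries cohomological information from a dlt modification down to a log canonical singularity. In positive characteristic this vanishing can fail, even for birational morphisms of threefolds. Arvidsson showed that it survives on a well-chosen dlt modification. The main result of her paper, \cite[Proposition 14]{Arv}, is the following theorem in the case where $D$ is $\Q$-Cartier and the closed points of $X$ have perfect residue fields of characteristic $p>5$.

\begin{thm}\label{main}
Let $(X,\Delta)$ be a quasi-projective log canonical threefold, of positive or mixed characteristic, with no zero-dimensional lc-center. There is a projective birational morphism $f\colon Y\to X$, whose exceptional locus is a reduced divisor $E$, such that for $\Delta_Y=f_*^{-1}\Delta$ the pair $(Y,\Delta_Y+E)$ is dlt and
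\[
K_Y+\Delta_Y+E=f^*(K_X+\Delta),
\]
and such that the following hold for every $\Z$-divisor $D$ on $Y$ and every $i>0$.
\begin{enumerate}
\item If $(Y,B+E)$ is dlt, $0\le\Gamma\le B+E$, and $D-(K_Y+\Gamma)$ is $f$-ample, then $R^if_*\sO_Y(D)=0$.
\item If $0\le\Gamma\le\Delta_Y+E$, $\lfloor\Exc(\Gamma)\rfloor=0$, and $D-(K_Y+\Gamma)$ is $f$-nef, then $R^if_*\sO_Y(D)=0$.
\item $R^if_*\sO_Y(-E)=0$ and $R^if_*\sO_Y\cong R^if_*\sO_E$.
\end{enumerate}
\end{thm}

The proof in \cite{Arv}, modeled on \cite[Proposition 3.6]{CT}, filters $\sO_Y(D)$ by subtracting the components of $E$ one at a time, and applies a vanishing theorem for surfaces to each quotient. To identify the quotients it needs divisorial sheaves on $Y$ to be Cohen--Macaulay \cite{HW,ABL,BK}. That theorem rests on the classification of log del Pezzo surfaces of Picard rank one, and it is false for $p\le5$. The shortest version of the argument known to us, due to Ajit and Bhutani \cite[Proposition 2.5]{AB}, uses the same filtration and the same Cohen--Macaulay theorem.

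We use neither. Since there is no zero-dimensional lc-center, the fibers of $f$ have dimension at most one. A map of sheaves is therefore surjective on $R^1f_*$ as soon as it is surjective at the generic points of the contracted curves. At these points $Y$ is a dlt \emph{surface} germ with nonzero reduced boundary, and an elementary argument (Lemma \ref{split}) shows that the trace map from any finite cover is surjective there. On the other hand, finite covers kill the cohomology of adjoint bundles (Lemma \ref{kill}). These two facts prove the theorem, with no study of the singularities of $Y$ at closed points.

In the equicharacteristic setting of \cite{Arv}, Lemma \ref{kill} is just Serre vanishing, with a power of Frobenius as the cover. In mixed characteristic it comes from a theorem of Bhatt, valid for arbitrary singularities. This theorem is deep, but it is not an additional input: it underlies the minimal model program of \cite{BMP}, which \cite{Arv} and \cite{AB} already use to construct $Y$.

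For completeness we recover the two main applications of Theorem \ref{main} in \cite{Arv}: weak Grauert--Riemenschneider vanishing (Corollary \ref{GR}) and the formula for $H^2_x(X,\sO_X)$ (Corollary \ref{wild}). These deductions do use \cite{BK}, and so keep the original hypotheses on residue fields. The companion results of \cite{Arv} in which a divisor is contracted to a point, such as \cite[Proposition 15]{Arv} in large characteristic, are not treated here.

\section{Acknowledgments}

The idea that, for one-dimensional fibers, a trace map need only be surjective in codimension two is due to Das and Hacon \cite[Proposition 3.2 and Theorem 3.5]{DH}. They applied it to the Frobenius trace on pl-contractions in characteristic $p$. Replacing Frobenius by all finite covers is the method of \cite{BMP}. Lemma \ref{split} is a two-dimensional case of the inversion of adjunction in \cite{MSTWW} and \cite[Section 7]{BMP}, for which we give a direct proof. The perturbation in the proof of Proposition \ref{KVV} is that of \cite[Proposition 2.43]{KM}. The model in Proposition \ref{model} is Koll\'ar's \cite{Kol21}, as in \cite[Proposition 10]{Arv}; we only shorten the verification that it is dlt. Section \ref{apps} follows \cite{Arv}.

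\section{Preliminaries}

Let $(R,\m,k)$ be an excellent local domain with a dualizing complex, where $k$ has characteristic $p>0$. A \emph{threefold} is a normal integral scheme, quasi-projective over $R$, whose local rings at closed points have dimension three and residue characteristic $p$. The condition on dimensions is automatic in \cite{Arv}: a closed point with perfect residue field of characteristic $p$ lies over $\m$, and the dimension formula applies.

Divisors have rational coefficients unless we say otherwise, and ample or nef divisors are $\Q$-Cartier. We write $\Exc(\Gamma)$ for the exceptional part of $\Gamma$. For singularities of pairs we follow \cite{Kol13}. In particular, an lc pair is dlt if it is snc at the generic point of each lc-center.

A \emph{finite cover} $\pi\colon Z\to Y$ is a finite surjective morphism of normal integral schemes. Any $\Q$-Cartier divisor $A$ becomes Cartier on some finite cover: if $mA$ is Cartier, adjoin $m$-th roots of finitely many local equations of $mA$ and normalize. Duality gives $\mathcal{H}om(\pi_*\sO_Z(-L),\omega_Y)=\pi_*\omega_Z(L)$ for a Cartier divisor $L$ on $Z$.

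Let $U$ be the spectrum of a two-dimensional local ring of a threefold. If $(U,\Theta)$ is dlt, then $U$ is $\Q$-factorial \cite[Corollary 4.11]{Tan}. If $(U,\Theta)$ is plt, then $\lfloor\Theta\rfloor$ is regular \cite[Theorem 2.31]{Kol13}. Thus, if $(U,S+B)$ is plt and $S$ is a prime divisor, $\sO_S$ is a discrete valuation ring. Let $t$ be a uniformizer. For sufficiently divisible $m$, the $m$-th power of the residue map gives
\begin{equation}\label{adj}
\sO_U(m(K_U+S+B))|_S\cong t^{-md}\,\omega_S^{\otimes m},\qquad 0\le d<1,
\end{equation}
where $d$ is the coefficient of the different \cite[Definition 4.2 and Lemma 4.8]{Kol13}.

\begin{thm}[{Bhatt \cite{Bha}, \cite[Corollary 3.7]{BMP}}]\label{bhatt}
Let $Z$ be a normal integral scheme, projective over $R$, and let $L$ be an ample Cartier divisor on $Z$. For $i<\dim Z$, each class in $H^i(\mathbf{R}\Gamma_\m\mathbf{R}\Gamma(Z,\sO_Z(-L)))$ pulls back to zero on some finite cover of $Z$.
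\end{thm}

We need it only in the following dual form.

\begin{lem}\label{kill}
Let $Z$ be a threefold, projective over $R$, and let $L$ be an ample Cartier divisor on $Z$. For each $R$-linear map $\lambda\colon H^1(Z,\omega_Z(L))\to k$ there is a finite cover $\tau\colon Z'\to Z$ such that $\lambda$ vanishes on the image of the trace
\[
H^1(Z',\omega_{Z'}(\tau^*L))\to H^1(Z,\omega_Z(L)).
\]
\end{lem}

\begin{proof}
Suppose first that $R$ has characteristic $p$ and finite Frobenius, as it does when $p=0$ in $R$ and $k$ is perfect. Take for $\tau$ the $e$-th power of Frobenius. The source of the trace is $H^1(Z,\omega_Z(p^eL))$, which is zero for $e\gg0$.

In general, let $I$ be the injective hull of $k$. The lowest cohomology sheaf of $\omega_Z^\bullet$ is $\omega_Z$, in degree $-3$, so $H^1(Z,\omega_Z(L))$ is a submodule of $H^{-2}(Z,\omega_Z^\bullet(L))$. Hence $\lambda$ extends to an element of
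\[
\Hom_R\bigl(H^{-2}(Z,\omega_Z^\bullet(L)),I\bigr)=H^2\bigl(\mathbf{R}\Gamma_\m\mathbf{R}\Gamma(Z,\sO_Z(-L))\bigr).
\]
This equality is Grothendieck duality combined with local duality, and under it composition with the trace corresponds to pullback. Now apply Theorem \ref{bhatt}.
\end{proof}

\section{A vanishing theorem for one-dimensional fibers}

\begin{lem}\label{split}
Let $U$ be the spectrum of a two-dimensional local ring of a threefold, and let $(U,S+B)$ be plt, with $S$ a prime divisor and $B\ge0$. Let $0\le\Gamma\le S+B$ with $\coeff_S(\Gamma)<1$. Then, for every $\Z$-divisor $P$ on $U$ and every finite cover $\pi\colon Z\to U$, the inclusion
\[
\sO_U(P)\subset\pi_*\sO_Z(\lfloor\pi^*(P+\Gamma)\rfloor)
\]
splits.
\end{lem}

\begin{proof}
Both sheaves are reflexive, so it suffices to split the inclusion over the punctured spectrum. There, changing $P$ only tensors it with a line bundle. We may thus take $P=K_U$. Passing to a further cover enlarges the right-hand side, so we may also assume that $M=\pi^*(K_U+S+B)$ is Cartier.

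Let $T\subset Z$ be a prime divisor lying over $S$. Since $\coeff_S(\Gamma)<1$, we have $\lfloor\pi^*(K_U+\Gamma)\rfloor\le M-T$. It is therefore enough to split the left vertical arrow in the diagram
\[
\begin{tikzcd}[column sep=small]
0\arrow{r}&\omega_U\arrow{r}\arrow{d}&\omega_U(S)\arrow{r}\arrow{d}&\omega_S\arrow{r}\arrow{d}{\alpha}&0\\
0\arrow{r}&\pi_*\sO_Z(M-T)\arrow{r}&\pi_*\sO_Z(M)\arrow{r}{q}&\pi_*\sO_T(M)\arrow{r}&0.
\end{tikzcd}
\]
The top row is exact because a normal surface is Cohen--Macaulay.

We first split $\alpha$. Let $t$ be a uniformizer of $\sO_S$ and $\sigma$ a generator of $\omega_S$. Pulling \eqref{adj} back to $T$ shows that $\alpha(\sigma)^m$ is $t^{md}$ times a generator of $\sO_T(mM)$. As $d<1$, the element $\alpha(\sigma)$ is not divisible by $t$. The $\sO_S$-module $\pi_*\sO_T(M)$ is finite and torsion-free, hence free, so $\alpha$ has a retraction $r$.

The module $\pi_*\sO_Z(M)$ has depth two, so $\Ext^1(\pi_*\sO_Z(M),\omega_U)=0$. Hence $r\circ q$ lifts to a map $\rho\colon\pi_*\sO_Z(M)\to\omega_U(S)$, which sends $\ker q$ into $\omega_U$. On $\omega_U(S)$, the map $\rho$ is multiplication by some $u\in\sO_U$. It induces the identity on $\omega_S$, so $u$ is a unit. The restriction of $u^{-1}\rho$ to $\ker q$ is the required retraction.
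\end{proof}

\begin{prop}\label{KVV}
Let $f\colon Y\to X$ be a projective birational morphism of threefolds whose closed fibers have dimension at most one. Let $(Y,\Theta)$ be a dlt pair such that $\lfloor\Theta\rfloor$ contains every curve contracted by $f$. Let $D$ be a $\Z$-divisor such that $A=D-(K_Y+\Gamma)$ is $f$-ample for some $0\le\Gamma\le\Theta$. Then $R^if_*\sO_Y(D)=0$ for all $i>0$.
\end{prop}

\begin{proof}
After localizing at a closed point of $X$, we may assume that $X=\Spec R$ and that the closed fiber is a curve. Let $\eta_1,\dots,\eta_s$ be its generic points. They have codimension two in $Y$. By the theorem on formal functions, a coherent sheaf on $Y$ has no cohomology in degrees $\ge2$, and has none in degree one if it is zero at every $\eta_j$. So only $i=1$ is in question, and:
\begin{itemize}
\item[$(*)$] a map of coherent sheaves on $Y$ that is surjective at every $\eta_j$ is surjective on $H^1$.
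\end{itemize}

We first arrange that $\Gamma\le(1-\epsilon)\Theta$ near the $\eta_j$, for some $\epsilon>0$. Choose $m>0$ such that $m\Gamma$ is integral and is Cartier at every $\eta_j$, and let $H$ be an ample Cartier divisor. For $n\gg0$ there is an effective divisor $\Gamma_1\sim m\Gamma+nH$ that contains no $\eta_j$. Replace $\Gamma$ by $(1-\epsilon)\Gamma+\frac{\epsilon}{m}\Gamma_1$. This changes the class of $A$ by $-\frac{\epsilon n}{m}H$, so $A$ stays ample for small rational $\epsilon>0$. Away from the $\eta_j$ we shall use only that $\Gamma\ge0$.

Let $\pi\colon Z\to Y$ be any finite cover such that $\pi^*A$ is Cartier. As $-A=K_Y-D+\Gamma$, we have an inclusion
\begin{equation}\label{incl}
\sO_Y(K_Y-D)\subset\pi_*\sO_Z(-\pi^*A).
\end{equation}
Let $S$ be a component of $\lfloor\Theta\rfloor$ through $\eta_j$, and put $B=(1-\epsilon)(\Theta-S)$. The pair $(\Spec\sO_{Y,\eta_j},S+B)$ is dlt with round-down $S$, hence plt. By Lemma \ref{split}, the inclusion \eqref{incl} splits at $\eta_j$. Applying $\mathcal{H}om(-,\omega_Y)$, we obtain a trace map $\pi_*\omega_Z(\pi^*A)\to\sO_Y(D)$ that is surjective at every $\eta_j$. By $(*)$, the map
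\[
\Tr_\pi\colon H^1(Z,\omega_Z(\pi^*A))\to H^1(Y,\sO_Y(D))
\]
is surjective for every such $\pi$.

Fix one such $\pi$, and let $\lambda\colon H^1(Y,\sO_Y(D))\to k$ be $R$-linear. Lemma \ref{kill}, applied to $\lambda\circ\Tr_\pi$, gives a finite cover $\tau\colon Z'\to Z$ with $\lambda\circ\Tr_{\pi\circ\tau}=0$. Since $\Tr_{\pi\circ\tau}$ is surjective, $\lambda=0$. By Nakayama's lemma, $H^1(Y,\sO_Y(D))=0$.
\end{proof}

\section{Dlt models with an exceptional ample divisor}

Let $(X,\Delta)$ be a log canonical threefold. We use resolution of singularities and the minimal model program in the following forms.

Every proper birational model of $X$ is dominated by a log resolution $\mu\colon V\to X$ whose reduced exceptional divisor $E_V$ supports a $\mu$-ample divisor; see \cite{KW} and \cite[Claim 8.2]{Kol21}. Put $\Theta_V=\mu_*^{-1}\Delta+E_V$. By \cite[Theorems 2 and 9]{Kol21}, one can run a $(K_V+\Theta_V)$-MMP over $X$, whose steps may contract negative extremal faces rather than rays, and which ends with a projective minimal model $f\colon Y\to X$. Moreover, the $f$-exceptional prime divisors are $\Q$-Cartier, and some real linear combination of them is $f$-ample. These theorems carry no hypothesis on the residue fields; for $p>5$, which is all that \cite{Arv} requires, see also \cite[Theorem G]{BMP}.

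\begin{prop}\label{model}
Let $E$ be the reduced exceptional divisor of $f$, and let $\Delta_Y=f_*^{-1}\Delta$. Then $K_Y+\Delta_Y+E=f^*(K_X+\Delta)$, the pair $(Y,\Delta_Y+E)$ is dlt, and there is an effective Cartier divisor $G$ with support $E$ such that $-G$ is $f$-ample.
\end{prop}

\begin{proof}
Write $K_V+\Theta_V=\mu^*(K_X+\Delta)+N$. As $(X,\Delta)$ is lc, $N$ is effective and exceptional. Its transform on $Y$ is also $f$-nef, so it is zero by the negativity lemma. This gives the equality.

Each step of the MMP is negative for the transform of $N$, so it changes nothing outside the support of that transform. Hence $V\setminus\Supp N$ is an open subset of $Y$, on which $(Y,\Delta_Y+E)$ is snc. A divisor of discrepancy $-1$ for $(X,\Delta)$ cannot have its center on $V$ inside $\Supp N$, since its discrepancy for the lc pair $(V,\Theta_V)$ would then be less than $-1$. So every lc-center of $(Y,\Delta_Y+E)$ meets this open subset, and the pair is dlt.

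Finally, take an $f$-ample exceptional $\R$-divisor $-G$. By the negativity lemma $G\ge0$. Increase its coefficients slightly to positive rational numbers, and pass to a multiple.
\end{proof}

\section{Vanishing on the dlt modification}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ and $G$ as in Proposition \ref{model}. Every contracted curve is negative against $G$, so it lies in $E$. In particular, $E$ is the whole exceptional locus. A two-dimensional component of a closed fiber would be a component of $E$, and its image would be a zero-dimensional lc-center. Hence the closed fibers have dimension at most one.

Now (1) is Proposition \ref{KVV} with $\Theta=B+E$. For (2), apply (1) with $B=\Delta_Y$ and with $\Gamma+\epsilon G$ in place of $\Gamma$, where $0<\epsilon\ll1$. The vanishing in (3) is (2) for $D=-E$ and $\Gamma=\Delta_Y$. The isomorphism follows from it and the sequence $0\to\sO_Y(-E)\to\sO_Y\to\sO_E\to0$.
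\end{proof}

\section{Applications}\label{apps}

In this section, closed points have perfect residue fields of characteristic $p>5$.

We say that \emph{weak GR-vanishing holds over} $(X,\Delta)$ if $R^i\mu_*\sO_V(D)=0$ for $i>0$ whenever $\mu\colon V\to X$ is a log resolution and $D\sim_{\mu,\R}K_V+\Gamma$ is a $\Z$-divisor, where $\Gamma$ is an effective $\R$-divisor with $\mu_*\Gamma\le\Delta$ and $\lfloor\Exc(\Gamma)\rfloor=0$. It suffices to check this on one log resolution \cite[Section 2.3]{BK}. Weak GR-vanishing holds over dlt threefolds, and these are Cohen--Macaulay \cite[Theorems 1.3 and 3.1]{BK}.

\begin{cor}[{\cite[Corollary 16]{Arv}}]\label{GR}
Weak GR-vanishing holds over every log canonical threefold $(X,\Delta)$ with no zero-dimensional lc-center.
\end{cor}

\begin{proof}
Let $f$ be as in Theorem \ref{main}. Let $g\colon V\to Y$ be a log resolution of $(Y,\Delta_Y+E)$ that is an isomorphism over the snc locus \cite[Theorem 2.13]{BMP}, and put $\mu=f\circ g$. Write $K_V+\Delta_V=\mu^*(K_X+\Delta)$. The $g$-exceptional coefficients of $\Delta_V$ are less than one.

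Let $D$ and $\Gamma$ be as above. Locally on $X$ we have $D-K_V-\Gamma=\sum r_j\ddiv(u_j)$ for rational functions $u_j$ and real numbers $r_j$. The conditions on $\Gamma$ and the $r_j$ are linear equations and inequalities over $\Q$, so we may assume that $\Gamma$ and the $r_j$ are rational. Theorem \ref{main}(2) then applies to $g_*D$ and $g_*\Gamma$. Also $R^ig_*\sO_V(D)=0$ for $i>0$, since $(Y,\Delta_Y+E)$ is dlt.

By the Leray spectral sequence, it remains to see that $g_*\sO_V(D)=\sO_Y(g_*D)$. Let $P\sim D$ satisfy $g_*P\ge0$. The divisor $P-\Gamma+\Delta_V$ is numerically $g$-trivial and has effective pushforward, so it is effective by the negativity lemma. The $g$-exceptional coefficients of $P$ are therefore integers greater than $-1$, and $P\ge0$.
\end{proof}

\begin{cor}[{\cite[Theorem 2]{Arv}}]\label{wild}
Let $(X,\Delta)$ be a local log canonical threefold whose closed point $x$ is not an lc-center, and let $C$ be a one-dimensional lc-center. Then $f$ in Theorem \ref{main} can be chosen so that every component of $E$ maps onto $C$, and
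\[
H^2_x(X,\sO_X)\cong H^0_x(C,R^1(f|_E)_*\sO_E).
\]
\end{cor}

\begin{proof}
Start the MMP from a resolution that contains a divisor of discrepancy $-1$ with center $C$. This divisor is not in the support of the divisor $N$ of Proposition \ref{model}, so it survives as a component of $E$. The connected fiber $F=f^{-1}(x)$ lies in $E$ and meets each of its components, so $E$ is connected. Two components that meet do so in codimension two, since they are $\Q$-Cartier. The pair $(Y,\Delta_Y+E)$ is not plt at the generic points of their intersection, so the intersection contains an lc-center. If the two components had different images, this lc-center would map to $x$. Hence all components map onto $C$.

As $Y$ is Cohen--Macaulay, $H^i_F(Y,\sO_Y)$ is Matlis dual to $H^{3-i}(Y,\omega_Y)$. It vanishes for $i=1,2$, by Theorem \ref{main}(2) with $D=K_Y$ and $\Gamma=0$. The Leray spectral sequence gives an exact sequence
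\[
H^1_F(Y,\sO_Y)\to H^0_x(X,R^1f_*\sO_Y)\to H^2_x(X,\sO_X)\to H^2_F(Y,\sO_Y),
\]
whose middle arrow is therefore an isomorphism. We conclude by Theorem \ref{main}(3).
\end{proof}

\end{document}
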